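\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\opF}{F}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\renewcommand{\epsilon}{\varepsilon}

\title[K-stability of hypersurfaces with isolated singularities]{K-stability of hypersurfaces with isolated singularities}
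\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Sasaki-Einstein metric on the link of a weighted homogeneous hypersurface singularity forces the defining equation to satisfy a Hilbert-Mumford type inequality. We show that the converse is false, even when the inequality is strict, and that the existence problem for such links contains the K-semistability problem for every log Fano pair on projective space. We also construct, in each degree at least six and every large dimension, a GIT stable and K-unstable Fano hypersurface with a single singular point.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial on $\C^N$ with an isolated singularity, homogeneous of degree $d$ for positive weights $a_1,\hdots,a_N$ with $\sum a_i>d$. The link of $\{f=0\}$ is a smooth Sasakian manifold, and a basic problem, going back to Boyer-Galicki-Koll\'ar \cite{BGK} and Gauntlett-Martelli-Sparks-Yau \cite{GMSY}, is to decide from $f$ whether it carries a Sasaki-Einstein metric. Here and below we mean a metric compatible with the given complex structure on the cone and with the Reeb field defined by the weights. By Collins-Sz\'ekelyhidi, existence is equivalent to K-polystability of the cone \cite{CS}. This involves degenerations in affine spaces of arbitrarily large dimension.

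The degenerations one can see directly are those of the equation. Give a system of homogeneous coordinates new weights $u_1,\hdots,u_N$, and let $\theta$ be the least weight of a monomial of $f$. The Futaki invariant of the degeneration of $f$ to its initial form is a positive multiple of
\begin{equation}\label{introF}
\opF(u)=\sum_{i=1}^N\Big(1-\frac{\rho}{a_i}\Big)u_i-\Big(1-\frac{\rho}{d}\Big)\theta,\qquad \rho=\frac{\sum a_i-d}{N-1}.
\end{equation}
We say that $f$ is \emph{stable} if $\opF(u)>0$ for all homogeneous coordinates and all $u$ not proportional to $(a_1,\hdots,a_N)$. When the $a_i$ are equal this is stability in the sense of Geometric Invariant Theory, and its relation with K\"ahler-Einstein metrics is due to Ding-Tian, Tian and Lu \cite{DT,GT,ZL}. In general, raising the weight of one coordinate recovers the Lichnerowicz obstruction of \cite{GMSY}. Degenerations of the equation are also the tests applied to hypersurfaces in the study of chiral rings \cite{CXY}.

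It is natural to ask whether these tests suffice, that is, whether the link of a stable polynomial is always Sasaki-Einstein. For Brieskorn-Pham polynomials the Lichnerowicz obstruction is indeed the only one, by Liu-Sano-Tasin \cite{LST}. For equal weights the question is the well-known conjecture that smooth Fano hypersurfaces of degree at least three are K-stable; see \cite{AZ,LiuXu} for progress on this, and \cite{CFST} for weighted hypersurfaces. We do not know of a place where the general statement is recorded as a conjecture, nor of an earlier counterexample. The aim of this note is to show that it fails.

\begin{theorem}\label{thm:link}
Let $m\geq 221$, give $y_1,\hdots,y_m$ weight $2$ and $z_1,\hdots,z_5$ weight $3$, and for general $\lambda\in\C$ set
$$f=\sum_{i=1}^m y_i^7+\sum_{i=1}^5 y_iz_i^4+\lambda\Big(\sum_{i=1}^5 z_i^2\Big)\Big(\sum_{i=1}^m y_i^4\Big).$$
Then $f$ has an isolated singularity and is stable, but the cone $\{f=0\}$ is K-unstable. In particular its link is not Sasaki-Einstein.
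\end{theorem}

The Bishop and Lichnerowicz inequalities of \cite{GMSY} both hold strictly in this example. A K-unstable cone has a canonical degeneration to a K-semistable one, induced by the minimiser of the normalised volume \cite{LX2,XZ2}, and we obtain the following.

\begin{corollary}\label{cor:degeneration}
The K-semistable degeneration of an isolated weighted homogeneous klt hypersurface singularity need not be a hypersurface singularity.
\end{corollary}

One might still hope that isolatedness of the singularity makes K-stability easier to decide. Our second result shows that the problem for links is at least as hard as the problem for arbitrarily singular pairs on projective space. We regard a pair which is not klt as K-unstable.

\begin{theorem}\label{thm:universal}
Let $\Delta\neq 0$ be an effective $\Q$-divisor on $\pr^n$ of degree less than $n+1$. There is an explicit weighted homogeneous polynomial $H$, of integer degree $d$ and with an isolated singularity, such that for all $m\gg 0$ the link of
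$$H+x_1^d+\hdots+x_m^d$$
is Sasaki-Einstein if and only if $(\pr^n,\Delta)$ is K-semistable.
\end{theorem}

Thus a criterion valid for all links would, for example, locate every wall for the K-moduli spaces of plane curves of every degree \cite{ADL}.

Lastly we consider ordinary projective hypersurfaces. For cubics, K-stability agrees with GIT stability, by work of Spotti-Sun \cite{SS} together with the recent proof of the gap conjecture for local volumes \cite{ODP}. In higher degree the two notions differ, since a power of a smooth quadric is GIT semistable; see \cite{ACKP} for quartic threefolds. Such a hypersurface is singular everywhere. One could expect the difference to disappear for isolated singularities once the dimension is large compared with the degree, but it does not.

\begin{theorem}\label{thm:projective}
Let $d\geq 6$. For all $n\gg0$ there is a hypersurface $X\subset\pr^{n+1}$ of degree $d$ which is GIT stable and K-unstable, and whose singular locus is a single terminal point.
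\end{theorem}

By \cite{RB}, these hypersurfaces admit no weak K\"ahler-Einstein metric.

The proofs are algebro-geometric. In each case one term of the equation is highly singular, and the terms which make the singularity isolated can be given large weight at little cost in the Futaki invariant. In Theorems \ref{thm:link} and \ref{thm:universal} this is because the variables involved nearly saturate the Lichnerowicz inequality. In Theorem \ref{thm:projective} it is achieved by a chain of monomials whose weights grow geometrically. The destabilising direction in Theorems \ref{thm:link} and \ref{thm:projective} treats a quadric as a new variable, as in the familiar replacement of a multiple conic or quadric \cite{ADL,ACKP}. The existence part of Theorem \ref{thm:universal} passes to a quotient and interpolates between boundaries, following the approach to hyperplane arrangements and Brieskorn-Pham links in \cite{KF2,LST}.

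Our results do not decide the conjecture for smooth projective hypersurfaces, and we leave open whether Theorem \ref{thm:projective} holds in degrees four and five. We have not tried to minimise the dimension in Theorem \ref{thm:link}, and we do not treat five-dimensional links.

\section{K-stability}

All varieties are complex, and weights are allowed to be rational.

\begin{definition}
A \emph{log Fano cone} is an affine klt pair $(Y,B)$, where the coordinate ring of $Y$ is positively graded and $B$ is homogeneous. We write $\wt$ for the valuation defined by the grading. The quotient of the complement of the vertex by $\C^*$, with the image of $B$ and the orbifold divisor as boundary, is a log Fano pair $(V,B_V)$. We call the cone \emph{K-semistable}, \emph{K-polystable} or \emph{K-stable} if $(V,B_V)$ is.
\end{definition}

If $\dim Y=r$, the \emph{normalised volume} of a valuation $v$ centred at the vertex is $A_{Y,B}(v)^r\vol(v)$, where $A$ denotes log discrepancy. For a prime divisor $E$ over $V$ and an ample $\Q$-divisor $L$ we write
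$$S(L;E)=\frac{1}{\vol(L)}\int_0^\infty\vol(L-\tau E)\,d\tau,\qquad \beta(E)=A_{V,B_V}(E)-S(-K_V-B_V;E).$$
We use the following known results.

\begin{theorem}\label{known}
Let $(Y,B)$ be a log Fano cone of dimension $r$.
\begin{enumerate}[(i)]
\item The normalised volume has a minimiser, unique up to scaling \cite{HB,XZ1}. The minimum equals the infimum of $\lct(\fb_\bullet)^r\mult(\fb_\bullet)$ over graded sequences of ideals cosupported at the vertex \cite{YL}.
\item The cone is K-semistable if and only if $\wt$ is a minimiser \cite{CL,LX1}.
\item It is K-semistable (respectively K-stable) if and only if $\beta(E)\geq0$ (respectively $\beta(E)>0$) for all $E$ \cite{KF1,CL,BX}.
\item K-semistability is open in $\Q$-Gorenstein families of log Fano pairs \cite{BLX}.
\item K-polystability is unchanged by finite crepant Galois covers \cite{LZ,ZZ}.
\item If $B=0$ and the singularity is isolated, the link is Sasaki-Einstein if and only if the cone is K-polystable \cite{CS,LWX}.
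\end{enumerate}
\end{theorem}

Now let $Y=\{f=0\}\subset\C^N$ be klt, with $a_i$, $d$ and $\rho$ as in the Introduction. We need a slightly larger class of degenerations than those of the equation.

\begin{definition}\label{weighting}
A \emph{weighting} consists of homogeneous coordinates with real weights $u_1,\hdots,u_N$, a subset $z_1,\hdots,z_p$ of the coordinates sharing the same values $a_i=a$ and $u_i=u$, a prime divisor $E$ over $\pr^{p-1}$, and a real number $t\geq0$. A form $g(z)$ of degree $k$ has weight $ku+t\ord_E(g)$. We group the terms of a polynomial by their degree in $z$ and their monomial in the other coordinates, and define its weight to be the least weight of a group. If $\theta$ is the weight of $f$, we set
$$\opF=\sum_{i=1}^N\Big(1-\frac{\rho}{a_i}\Big)u_i+t\Big(A_{\pr^{p-1}}(E)-\frac{\rho p}{a}S(\scO(1);E)\Big)-\Big(1-\frac{\rho}{d}\Big)\theta.$$
\end{definition}

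For $t=0$ this is \eqref{introF}.

\begin{lemma}\label{futaki}
If $Y$ is K-semistable, then $\opF\geq 0$ for every weighting.
\end{lemma}

\begin{proof}
Let $v$ be a quasi-monomial valuation centred at $0\in\C^N$, with valuation ideals $\fa_\mu$, and put $\fb_\mu=\fa_\mu\scO_Y$. Inversion of adjunction \cite{MK} gives $\lct(\fb_\bullet)\leq A(v)-v(f)$. Since $(\fa_\mu:f)=\fa_{\mu-v(f)}$, we have
$$\dim\scO_Y/\fb_\mu=\dim\scO_{\C^N}/\fa_\mu-\dim\scO_{\C^N}/\fa_{\mu-v(f)},$$
and summing over multiples $\mu$ of $v(f)$ gives $\mult(\fb_\bullet)=v(f)\vol(v)$. By Theorem \ref{known}(i), the minimal normalised volume of $Y$ is therefore at most
$$\Phi(v)=(A(v)-v(f))^{N-1}\,v(f)\vol(v).$$
As $\Phi(\wt)$ is the normalised volume of $\wt$ on $Y$, K-semistability gives $\Phi(v)\geq\Phi(\wt)$.

For small $s\geq0$, let $v_s$ be the valuation whose value on a homogeneous polynomial is its degree plus $s$ times its weight. Then $v_s(f)=d+s\theta$ and $A(v_s)=\sum(a_i+su_i)+stA_{\pr^{p-1}}(E)$, while
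$$\vol(v_s)=\int(a+su+st\tau)^{-p}\,d\nu(\tau)\cdot\prod(a_i+su_i)^{-1}.$$
Here the product is over the coordinates other than $z_1,\hdots,z_p$, and $\nu$ is the limiting distribution of $\ord_E/k$ on forms of degree $k$, a probability measure with mean $S(\scO(1);E)$. Differentiating shows that $\opF=\rho\,\frac{d}{ds}\big|_{s=0}\log\Phi(v_s)\geq 0$.
\end{proof}

\begin{remark}\label{quadric}
Suppose $p\geq3$, that $E\subset\pr^{p-1}$ is defined by $q=\sum z_i^2$, and that $u=-1$ and $t=2$. Then each $z_i$ has weight $-1$, but $q$ has weight $0$. As $A(E)=1$ and $S(\scO(1);E)=1/(2p)$, the middle term of $\opF$ equals $2-\rho/a$.
\end{remark}

The next lemma is a form of a known result on projective cones (see for example \cite{LX1}). We include the short proof.

\begin{lemma}\label{line}
Let $(Y,B)$ be a K-semistable log Fano cone with $A_{Y,B}(\wt)=\dim Y$. Let $x$ be a variable of weight $\alpha\geq 1$. Then the product of $(Y,B)$ with $(\C,(1-1/\alpha)\{x=0\})$ is also a K-semistable log Fano cone for which $A(\wt)$ equals the dimension.
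\end{lemma}

\begin{proof}
Put $r=\dim Y$. By uniqueness, the minimiser $v$ on the product is invariant under scaling $x$. Hence $v(\sum g_ix^i)=\min(v'(g_i)+i\gamma)$ for a valuation $v'$ on $Y$ and some $\gamma>0$. By the inequality of arithmetic and geometric means, its normalised volume satisfies
$$\Big(A_{Y,B}(v')+\frac{\gamma}{\alpha}\Big)^{r+1}\frac{\vol(v')}{\gamma}\geq\frac{(r+1)^{r+1}}{\alpha\, r^r}A_{Y,B}(v')^r\vol(v').$$
The right hand side is minimised by $v'=\wt$, and equality holds when $v'=\wt$ and $\gamma=\alpha$.
\end{proof}

\section{Proofs}

\subsection{A stable polynomial with K-unstable cone}

\begin{proof}[Proof of Theorem \ref{thm:link}]
For $\lambda=0$ the polynomial $f$ is a sum, in disjoint variables, of the isolated singularities $y^7$ and $y^7+yz^4$. So the singularity is isolated for general $\lambda$, and we take $\lambda\neq0$. Here $d=14$, $N=m+5$ and $\rho=(2m+1)/(m+4)$. Multiplied by $m+4$, the numbers
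$$1-\frac\rho2,\quad 1-\frac\rho3,\quad 1-\frac\rho{14},\quad 2-\frac\rho3$$
become respectively
$$\frac72,\quad\frac{m+11}{3},\quad\frac{12m+55}{14},\quad\frac{4m+23}{3}.$$

We first show that $f$ is stable. Every homogeneous change of coordinates is linear in $y$ and in $z$ separately. Choose any such coordinates and any weights, and let $\eta$ and $\zeta$ be the average weights of the $y$- and $z$-coordinates. Then
\begin{align*}
(m+4)\opF&=\frac{7m}{2}\,\eta+\frac{5(m+11)}{3}\,\zeta-\frac{12m+55}{14}\,\theta\\
&=\frac{m-220}{42}\,(7\eta-\theta)+\frac{5(m+11)}{6}\,(2\zeta+4\eta-\theta).
\end{align*}
The three summands of $f$ have different bidegrees in $(y,z)$, so each has weight at least $\theta$. A smooth form of degree at least two is GIT semistable, and is stable if the degree is at least three \cite{MFK}. Applying this to $\sum z_i^2$ and $\sum y_i^4$ gives $\theta\leq2\zeta+4\eta$. Applying it to $\sum y_i^7$ gives $\theta\leq 7\eta$, with equality only if all $y$-coordinates have the same weight. Thus $\opF\geq0$.

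Suppose $\opF=0$, so that both inequalities are equalities. Subtracting a multiple of the original weights does not change $\opF$, so we may assume that every $y$-coordinate has weight zero and that $\zeta=\theta=0$. Since $\sum y_iz_i^4$ has non-negative weight, so does each $z_i$. Hence every $z$-coordinate has non-negative weight, and $\zeta=0$ forces all weights to vanish. This proves that $f$ is stable.

Next take the weighting of Remark \ref{quadric} on $z_1,\hdots,z_5$, give $y_1,\hdots,y_5$ weight $4$, and give the other $y_i$ weight $0$. Then $\theta=0$ and
$$(m+4)\opF=20\cdot\frac72-\frac{5(m+11)}3+\frac{4m+23}3=\frac{178-m}{3}<0.$$
The result follows from Lemma \ref{futaki} and Theorem \ref{known}(vi).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degeneration}]
Let $R$ be the coordinate ring of the cone in Theorem \ref{thm:link} and let $v$ be the minimiser, so that the K-semistable degeneration is the spectrum $Y_0$ of $\gr_vR$. By uniqueness $v$ is homogeneous, so $\gr_vR$ is bigraded.

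Suppose $Y_0$ is a hypersurface. Then $\gr_vR$ has $N$ bihomogeneous generators. Their homogeneous lifts generate $R$, and so form a system of homogeneous coordinates on $\C^N$. If $u_i$ are their values under $v$, then $Y_0$ is defined by the initial form of $f$ for the weights $u$.

Both $a=(a_i)$ and $u$ are Reeb vectors on $Y_0$, with the same normalised volumes as $\wt$ and $v$ respectively. As the cone is K-unstable, the value at $u$ is strictly smaller. Scale $u$ so that the two log discrepancies agree. The normalised volume is convex along the segment from $a$ to $u$ \cite{MSY,LX2}, so its derivative at $a$ is negative. By the computation in Lemma \ref{futaki} this means $\opF(u)<0$, contradicting the stability of $f$.
\end{proof}

\subsection{Links associated with pairs}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Put $p=n+1$, $e=\deg\Delta$ and $a=p/(p-e)>1$. Choose an integer $\ell\geq2$ such that $\ell\Delta$ is integral and $\ell ea$ and $\ell/a$ are integers. Put $\kappa=\ell(\ell+1)$, and let $G(z_1,\hdots,z_p)$ be an equation of $\kappa\Delta$, of degree $\kappa e$. Choose a large integer $r$ with $\ell ea+r\equiv1 \pmod\ell$, and set
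$$d=(\ell+1)(\ell ea+r),\qquad j=\frac{d-1}{a},\qquad M=\ell(\ell ea+r).$$
Since $d\equiv 1\pmod\ell$, the number $j$ is an integer. Give $z_i$, $y_i$ and $w_i$ the weights $a$, $1$ and $(\ell+1)/\ell$ respectively, and define
$$h=G(z)(w_1\cdots w_r)^\ell,\qquad H=\lambda h+\sum_{i=1}^p\big(y_iz_i^j+y_i^d\big)+\sum_{i=1}^r w_i^M.$$
Then $H$ is homogeneous of degree $d$. Its singularity is isolated for $\lambda=0$, hence for a general $\lambda\neq0$, which we fix. The sum of the weights of its variables is $\Sigma=pa+p+r(\ell+1)/\ell$. We take $r$ so large that $d>\Sigma$ and $1/\kappa<1-1/d$.

Give $x_1,\hdots,x_m$ weight $1$, where $m>d-\Sigma+1$, and let $Y=\{H+\sum x_i^d=0\}$. This is a log Fano cone with an isolated singularity.

Suppose first that $(\pr^n,\Delta)$ is not K-semistable. Whether or not the pair is klt, there is then a divisor $E$ over $\pr^n$ with
$$A_{\pr^n}(E)-\ord_E(\Delta)-(p-e)S(\scO(1);E)<0.$$
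Use $E$ and $t=1$ to define a weighting, giving the $z_i$ weight $u=-\ord_E(\Delta)/e\leq0$, the $y_i$ weight $-ju$, and the $w_i$ and $x_i$ weight $0$. Then $h$ has weight zero, and $\theta=0$. Thus
$$\opF=p\Big(1-\frac\rho a\Big)u-p(1-\rho)ju+A_{\pr^n}(E)-\frac{\rho p}{a}S(\scO(1);E).$$
Only $\rho$ depends on $m$, and $\rho\to1$ as $m\to\infty$. Since $p/a=p-e$, the limit of $\opF$ is the negative number displayed above. By Lemma \ref{futaki}, the link is not Sasaki-Einstein for $m\gg0$.

Now suppose that $(\pr^n,\Delta)$ is K-semistable. Setting $X_i=x_i^d$ exhibits $Y$ as a Galois cover of
$$W=\{H+X_1+\hdots+X_m=0\},$$
which is an affine space. Let $D_i=\{X_i=0\}\subset W$ and $B_\gamma=\gamma\sum D_i$. The cover is crepant for $B_{1-1/d}$. Since $H$ has an isolated singularity, $\sum D_i$ has simple normal crossings away from the origin.

We claim that $W$ is K-semistable with the boundary
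\begin{equation}\label{boundary}
\Big(1-\frac1d\Big)\sum_{i<m}D_i+\frac1\kappa D_m.
\end{equation}
Use $z,y,w,X_1,\hdots,X_{m-1}$ as coordinates, and consider the one-parameter subgroup with weight $0$ on $z$, weight $1$ on $w$, and a very large weight on $y$ and $X$. Since $\ell r<M$, it degenerates $D_m$ to $\{h=0\}$, and it fixes the other $D_i$. The limit is the product of $(\C^p,\frac1\kappa\{G=0\})$ with coordinate lines. The first factor is the cone over $(\pr^n,\Delta)$, so is K-semistable, and has $A(\wt)=a(p-e)=p$. On the $y$-, $w$- and $X$-lines the weights $\alpha$ are $1$, $(\ell+1)/\ell$ and $d$, and the boundary coefficients are $0$, $1/(\ell+1)$ and $1-1/d$. In each case the coefficient is $1-1/\alpha$. So the limit is K-semistable by Lemma \ref{line}, and the claim follows from Theorem \ref{known}(iv).

On the quotient of $W$, which is a weighted projective space, $\beta(E)$ is an affine function of the boundary. Averaging \eqref{boundary} over the permutations of the $D_i$ shows that $(W,B_{\gamma_0})$ is K-semistable, where
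$$\gamma_0=\frac1m\Big((m-1)\Big(1-\frac1d\Big)+\frac1\kappa\Big)<1-\frac1d.$$
On the other hand, for
$$\gamma_1=1-\frac{d-\Sigma}{md}\in\Big(1-\frac1d,\,1\Big)$$
the quotient of $(W,B_{\gamma_1})$ is a klt pair with $\Q$-trivial log canonical class. At $\gamma_1$ the function $\beta(E)$ is therefore a log discrepancy, and so is positive. It follows that $\beta(E)>0$ for all $E$ at $\gamma=1-1/d$. Hence $(W,B_{1-1/d})$ is K-stable, and the link of $Y$ is Sasaki-Einstein by Theorem \ref{known}(v) and (vi).
\end{proof}

\subsection{Projective hypersurfaces}

We now fix $d\geq6$ and take $n\gg 0$. All $n+2$ variables have degree one, and in this subsection the word \emph{weight} refers to the auxiliary weights introduced next.

Put $b=d-1$, write $d=2k$ or $d=2k+3$, and let $p$ be the largest multiple of $2k$ with $p\leq n/4$. Take variables $z_1,\hdots,z_p$ of weight $-1$ and put $q=\sum z_i^2$. If $d$ is even, set $h=q^k$. If $d$ is odd, take $3p/(2k)$ further variables $z_i'$ of weight $0$ and set $h=q^k\sum (z_i')^3$.

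Define $m_0=\lceil p/b\rceil$ and $m_{j+1}=\lceil(m_j+b-1)/b\rceil$. This sequence decreases strictly until it reaches $2$, say at $j=J-1$. We stop there, and put $m_J=1$ and $\sigma=b^{2J+2}$. Note that $J=O(\log n)$ and $\sum m_j\leq p/(b-1)+O(\log n)$.

A \emph{block} is a set of $d$ new variables. We take the following blocks, listing only the non-zero weights.
\begin{enumerate}[(A)]
\item For $0\leq j\leq J$, there are $m_j$ blocks with one variable of weight $-b^{2j+2}$ and $b$ variables of weight $b^{2j+1}$.
\item For $0\leq j<J$, there is one block with one variable of weight $b^{2j+3}$ and $b$ variables of weight $-b^{2j+2}$.
\item There are three blocks with weights $(-\sigma,\sigma)$, $(-2\sigma,2\sigma)$ and $(-4b\sigma,2b\sigma,b\sigma,b\sigma)$.
\end{enumerate}
The weights in each block sum to zero. So far we have used at most
$$\Big(1+\frac34+\frac{d}{d-2}\Big)p+O(\log n)\leq\frac{13}{16}n+O(\log n)$$
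variables. Call the remaining ones $s_0,\hdots,s_r$, so that $r>d+1$. Give $s_0$ weight $b^2$ and the other $s_i$ weight $0$.

Let $\Lambda$ be the span of $h$ and of all monomials of degree $d$ and non-negative weight. Let $f\in\Lambda$ be general, and put $X=\{f=0\}\subset\pr^{n+1}$.

\begin{lemma}\label{singular}
The hypersurface $X$ has exactly one singular point, and this point is terminal.
\end{lemma}

\begin{proof}
The $d$-th power of each variable of non-negative weight lies in $\Lambda$, so by Bertini's theorem these variables vanish at any singular point. Let $P$ be the coordinate point of the variable of weight $-4b\sigma$.

For each other negative weight $-\alpha$, call the variables of weight $b\alpha$ its \emph{partners}. For $\alpha=b^{2J}$ we also count the variable of weight $\sigma$ as a partner. There are at least as many partners as variables of weight $-\alpha$. Indeed, for $\alpha=1$ we have $p\leq bm_0$. For $\alpha=b^{2j+2}$ with $j<J-1$ we have $m_j+b\leq bm_{j+1}+1$. For $\alpha=b^{2J}$, $\sigma$ and $2\sigma$, both numbers equal $b+2$, $2$ and $1$ respectively.

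Restrict to the linear space on which all variables of weight greater than $-\alpha$ vanish. For a partner $y$, the derivative $\partial f/\partial y$ then involves only the variables of weight $-\alpha$, since any other term would come from a monomial of negative weight. These derivatives are independent general forms of degree $b$, so they vanish simultaneously only where all variables of weight $-\alpha$ vanish. By induction on $\alpha$, the only possible singular point is $P$. It is singular, because every monomial divisible by the $b$-th power of the corresponding variable has negative weight.

The section of $X$ by the linear space spanned by $P$ and the coordinate points of $s_1,\hdots,s_r$ is the cone with vertex $P$ over a smooth hypersurface of degree $d$ in $\pr^{r-1}$. As $r>d+1$ this cone is terminal, and so $X$ is terminal at $P$ by inversion of adjunction \cite{EMY}.
\end{proof}

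\begin{lemma}\label{git}
The hypersurface $X$ is GIT stable.
\end{lemma}

\begin{proof}
Stability is open, so it suffices to find one stable element of $\Lambda$. We perturb
$$f_0=h+\sum_{\text{blocks}}\ \prod_{x\in\text{block}}x+\sum_{i=0}^rs_i^d\ \in\Lambda.$$
The summands of $f_0$ involve disjoint sets of variables. The partial derivatives of each summand are orthogonal and of equal length for the standard unitarily invariant inner product. For $h$ this follows from its symmetries and, when $d$ is odd, from the fact that the numbers of variables $z_i$ and $z_i'$ are in the ratio $2k:3$ of the corresponding degrees. After rescaling the summands, which can be done by a change of coordinates, the moment map therefore vanishes. So $f_0$ has closed orbit under $\mathrm{SL}_{n+2}$ by Kempf-Ness \cite{KN}.

Let $\Gamma$ be the identity component of the stabiliser of $f_0$. Since $d\geq3$ and the partial derivatives of each summand are linearly independent, a linear vector field annihilating $f_0$ preserves the span of the variables of each summand and annihilates that summand. So $\Gamma$ fixes each $s_i$ and acts diagonally, with determinant one, on each block. It also preserves the irreducible factors of $h$ up to scale, and hence preserves the span of the $z_i$ and the span of the $z_i'$.

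Let $\fj$ be the ideal generated by $q$, the powers $s_i^{d-1}$, and all products of $d-1$ distinct variables from a single block. It is $\Gamma$-invariant, and as $k\geq2$ it contains the partial derivatives of $f_0$. Thus it contains the tangent space to the orbit of $f_0$.

It is enough to find $g\in\Lambda$ whose image modulo $\fj$ is $\Gamma$-stable. Indeed, let $\nu$ be the component of such a $g$ in a $\Gamma$-invariant complement to the tangent space. Then $\nu$ is $\Gamma$-stable by the Hilbert-Mumford criterion. For small $\epsilon\neq0$ the form $f_0+\epsilon g$ is equivalent to $f_0+\epsilon\nu_\epsilon$, with $\nu_\epsilon$ in the complement and $\nu_\epsilon\to\nu$. It is therefore stable by Luna's slice theorem \cite{DL}.

Choose distinct variables $y_1,\hdots,y_p$ of weight $b$. Let $g$ be the sum of $\sum y_iz_i^b$, of $\sum (z_i')^d$, and of all monomials of degree $d$ and non-negative weight in the block variables and the $s_i$. Suppose a one-parameter subgroup of $\Gamma$ acts with only non-negative exponents on the image of $g$ modulo $\fj$. We must show that it is trivial. Write $\tau(x)$ for its exponent on a block variable $x$, so that $\tau$ sums to zero on each block.

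If a block variable $x$ has weight zero, the monomial $x^d$ gives $\tau(x)\geq0$. For each non-zero weight $\alpha$ occurring in a block, let $\phi(\alpha)$ be the minimum of $\tau$ over the block variables of weight $\alpha$, and fix a variable attaining it. A product of between $2$ and $d$ of these fixed variables, with repetitions allowed and completed to degree $d$ by a power of $s_1$, involves at most three distinct variables from any block. It therefore does not lie in $\fj$. Hence for $2\leq l\leq d$,
\begin{equation}\label{rigid}
\alpha_1+\hdots+\alpha_l\geq0\quad\Longrightarrow\quad\phi(\alpha_1)+\hdots+\phi(\alpha_l)\geq0.
\end{equation}
Apply this to the non-zero weights of a block. As $\tau$ sums to zero on the block, we find that $\tau$ vanishes on its variables of weight zero, that $\tau(x)=\phi(\alpha)$ on its variables of weight $\alpha\neq0$, and that $\phi$ sums to zero on the block.

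The blocks (A) and (B) now give a constant $\mu$ with $\phi(\alpha)=\mu\alpha$ for $\alpha=b,-b^2,b^3,\hdots,-\sigma$. Put $\psi(\alpha)=\phi(\alpha)-\mu\alpha$. This function also sums to zero on each block, and satisfies \eqref{rigid} whenever $\sum\alpha_i=0$. The block $(-\sigma,\sigma)$ gives $\psi(\sigma)=0$. The tuples $(-2\sigma,\sigma,\sigma)$ and $(2\sigma,-\sigma,-\sigma)$ give $\psi(\pm2\sigma)\geq0$, so both values vanish by the block $(-2\sigma,2\sigma)$.

For the last block, we have
$$\psi(-4b\sigma)+\psi(2b\sigma)+2\psi(b\sigma)=0.$$
Combining $b\sigma$ with $b$ copies of $-\sigma$, and $2b\sigma$ with $b$ copies of $-2\sigma$, gives $\psi(b\sigma)\geq0$ and $\psi(2b\sigma)\geq 0$. Next write $b\sigma$ as a sum of $\lceil b/2\rceil$ terms equal to $\sigma$ or $2\sigma$. Since $d\geq6$ we have $3+\lceil b/2\rceil\leq d$, so \eqref{rigid} gives
$$\psi(-4b\sigma)+\psi(2b\sigma)+\psi(b\sigma)\geq0.$$
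Thus $\psi(b\sigma)=0$. Combining $-4b\sigma$ with four copies of $b\sigma$ gives $\psi(-4b\sigma)\geq0$, and so $\psi$ vanishes identically.

The tuple $(b,b)$ in \eqref{rigid} gives $\mu\geq0$. If $x$ has weight $-b^2$, the monomial $s_0xs_1^{d-2}$ gives $\mu\leq0$. So $\tau=0$. Finally, $\C[z]/(q)$ is a domain, so the term $y_iz_i^b$ shows that $z_i$ involves only non-negative exponents. The term $\sum(z_i')^d$ gives the same conclusion for the $z_i'$, on which $\Gamma$ acts by scalars since it preserves a smooth cubic. As the determinant is one, the one-parameter subgroup is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:projective}]
By Lemmas \ref{singular} and \ref{git}, it remains to show that the cone over $X$ is K-unstable. Use the weights above, together with the quadric $q$ as in Remark \ref{quadric}. Then $h$ has weight zero, so $\theta\geq0$. The weights of all the variables sum to $b^2-p$, and $1-\rho=b/(n+1)$. Therefore
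$$(n+1)\opF\leq b(b^2-p)+(n+1)+b.$$
Since $b\geq5$ and $p\geq n/4-d$, this is negative for $n\gg0$. By Lemma \ref{futaki}, $X$ is K-unstable.
\end{proof}

\end{document}
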